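\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}[proposition]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\overline{\mathbb{H}}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Circular Means and Stationary Sets for\\ Square Integrable Functions in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thermoacoustic tomography and approximation by radial functions both lead to the problem of recovering a function from its means over circles with centers in a prescribed set. Agranovsky and Quinto proved that, for a nonzero compactly supported function in the plane, the centers at which all circular means vanish lie in the union of a finite set and a system of concurrent, equally spaced lines. Whether decay at infinity can replace compact support has been an open problem. We show that square integrability is enough, provided that ``finite'' is replaced by ``discrete''. In particular, every function in $L^2(\R^2)$ is determined by its circular means centered on any arc which is not straight. The exponent $2$ is the exact threshold, and the discrete set can be infinite even for Schwartz functions. The main step is an estimate along arbitrary continuous curves, which shows that the complexified set of centers is algebraic up to isolated points.
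\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A point detector placed at $x\in\R^2$ and listening to a free wave records, in effect, the means of the initial datum over all circles centered at $x$. This is the mathematical basis of thermoacoustic tomography \cite{KK}. A family of detectors determines the datum exactly when no nonzero datum is silent at all of them. The same condition appears in approximation theory, where it decides whether the radial functions with prescribed centers span a dense subspace \cite{LP,AQ}.

To be precise, define the \emph{stationary set} of a locally integrable function $f$ on $\R^2$ by
\[
S(f):=\Big\{x\in\R^2 \;\Big|\; \int_{B(x,r)}f(y)\,dy=0\ \text{ for all } r>0\Big\}.
\]
A \emph{Coxeter system} is a union of $N\ge1$ lines through one point, with angle $\pi/N$ between consecutive lines. If $f$ is odd with respect to each of these lines, then the system lies in $S(f)$. Lin and Pinkus conjectured that this is essentially the only way for $S(f)$ to be large. Agranovsky and Quinto \cite{AQ} proved it for compactly supported functions: if $0\ne f\in C_c(\R^2)$, then $S(f)$ lies in the union of a Coxeter system and a finite set.

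Their proof uses compact support twice. The moments of $f$ produce polynomials which vanish on $S(f)$, and analytic microlocal analysis is then applied at the edge of the support. Finch, Patch and Rakesh \cite{FPR} and Ambartsoumian and Kuchment \cite{AK} developed an approach through the wave equation, which also makes use of the support. Without compact support, the main result is due to Agranovsky, Berenstein and Kuchment \cite{ABK}: the stationary set of a nonzero $f\in L^p(\R^2)$ cannot contain the boundary of a bounded domain if $p\le4$, while it can if $p>4$. This leaves the following problems.
\begin{enumerate}
\item\label{pb:decay} Does the Agranovsky--Quinto theorem hold when compact support is replaced by decay?
\item\label{pb:Lp} For which exponents $p$ is every $f\in L^p(\R^2)$ determined by its circular means centered on an arbitrary curved arc?
\end{enumerate}
Problem \ref{pb:decay} is among the open problems listed by Kuchment and Kunyansky \cite[Section 8.2.2]{KK}, who also ask for a proof that avoids microlocal analysis and harmonic polynomials.

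We answer both problems, using neither of these tools. The answer to Problem \ref{pb:Lp} is $p\le2$. All of the work goes into the critical case $p=2$, which is the natural one for waves and which implies the others. In that case $f$ has no moments, its support may be the whole plane, and $\hat f$ has no regularity.

\subsection{Overview of Main Results}

\paragraph{Section \ref{sec:means}.} We fix notation, state the main theorem, and reduce it to the results of the two later sections. Throughout, a set is called \emph{discrete} if its intersection with every bounded set is finite.

\begin{theorem*}[Theorem \ref{thm:main} and Examples \ref{ex:parabola} and \ref{ex:discrete}]
Let $1\le p\le2$ and $0\ne f\in L^p(\R^2)$. Then $S(f)$ is either discrete, or the union of a Coxeter system and a discrete set. This fails for every $p>2$, and ``discrete'' cannot be replaced by ``finite''.
\end{theorem*}

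Corollary \ref{cor:consequences} gives the consequences for approximation by radial functions and for nodal sets of solutions of the Helmholtz equation.

\paragraph{Section \ref{sec:algebraic}.} The set $S(f)$ consists of the real points of a complex analytic set $Z(f)\subset\C^2$.

\begin{theorem*}[Theorem \ref{thm:algebraic}]
If $0\ne f\in L^2(\R^2)$ is real valued, then $Z(f)$ is algebraic up to a discrete set.
\end{theorem*}

The idea is that a point of $Z(f)$ far away on a line through the origin nearly forces $\hat f$ to vanish on that line. Making this precise one line at a time would require a maximal estimate of Kakeya type at the exponent $2$, where such estimates lose a logarithm. We use instead that the points of $Z(f)$ move continuously with the line. Lemma \ref{lem:measure} puts on every continuous curve a measure for which there is no loss.

\paragraph{Section \ref{sec:curves}.} Here we treat algebraic curves.

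\begin{theorem*}[Theorem \ref{thm:curves}]
If $0\ne f\in L^2(\R^2)$, then every irreducible algebraic curve which lies in $Z(f)$ and contains a real arc is a line.
\end{theorem*}

The proof sorts curves into three classes by their behavior at infinity. These are handled by analytic Fredholm theory, by conservation of mass, and by an orthogonality relation between different frequencies.

\paragraph{Section \ref{sec:discussion}.} Table \ref{tab:summary} compares the results with earlier work. We also record what remains open.

\section{Circular Means}\label{sec:means}

\subsection{Preliminaries}

\subsubsection*{Notation}

We write $e_\theta=(\cos\theta,\sin\theta)$, $\jp{x}=(1+|x|^2)^{1/2}$ and $\HH=\{\sigma\in\C\mid\Im\sigma\ge0\}$. The product $x\cdot y$ is extended bilinearly to $\C^2$, and $\hat f(\xi)=\int e^{-i\xi\cdot y}f(y)\,dy$. The notation $A\lesssim B$ means $A\le CB$, and $A\approx B$ means $A\lesssim B\lesssim A$.

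\subsubsection*{Complexification}

For $f\in L^p(\R^2)$, $x\in\C^2$ and $\Re s>0$, set
\[
H_f(x,s):=\int_{\R^2}e^{-s(x-y)\cdot(x-y)}f(y)\,dy,\qquad
Z(f):=\{x\in\C^2\mid H_f(x,\cdot)\equiv0\}.
\]
The function $H_f$ is holomorphic, and it is not identically zero if $f\neq0$. In that case $Z(f)$ is a proper analytic subset of $\C^2$. It is therefore the union of a discrete set and an analytic set $Z_1(f)$ which is empty or of pure dimension one. If $f$ is real valued, then $Z_1(f)$ is invariant under complex conjugation.

\begin{lemma}\label{lem:heat}
We have $S(f)=Z(f)\cap\R^2$ and $Z(f*e^{-|\cdot|^2})=Z(f)$.
\end{lemma}

\begin{proof}
For real $x$, the function $H_f(x,\cdot)$ is the Laplace transform of the pushforward of $f\,dy$ under $y\mapsto|x-y|^2$. This pushforward vanishes if and only if $x\in S(f)$. Convolving $f$ with $e^{-|\cdot|^2}$ replaces $H_f(x,s)$ by $\frac{\pi}{1+s}H_f(x,\frac{s}{1+s})$, so the second claim follows from analyticity in $s$.
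\end{proof}

\subsubsection*{Herglotz Waves}

A \emph{Herglotz wave} with wave number $\lambda>0$ and density $g\in L^2(\R/2\pi\mathbb Z)$ is the entire function
\begin{equation}\label{eq:herglotz}
\varphi(x)=\int_0^{2\pi}e^{i\lambda x\cdot e_\theta}g(\theta)\,d\theta .
\end{equation}
It satisfies $\Delta\varphi+\lambda^2\varphi=0$, and it is nonzero if $g$ is. Given $f\in L^2(\R^2)$, let $\varphi_\lambda$ be the Herglotz wave with wave number $\lambda$ and density $g_\lambda(\theta)=\hat f(\lambda e_\theta)$. It is defined for almost every $\lambda$.

\begin{lemma}\label{lem:spectral}
Let $f\in L^2(\R^2)$. Then $x\in S(f)$ if and only if $\varphi_\lambda(x)=0$ for almost every $\lambda$. Moreover:
\begin{enumerate}
\item for almost every $\lambda$, the wave $\varphi_\lambda$ vanishes on all of $S(f)$;
\item applying a bounded radial Fourier multiplier to $f$ can only enlarge $S(f)$;
\item if $S(f)$ contains a line, then $f$ is odd with respect to that line.
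\end{enumerate}
\end{lemma}

\begin{proof}
The condition $x\in S(f)$ says that $f$ is orthogonal to all functions in $L^2$ which are radial about $x$. By Plancherel's theorem, this means that $e^{ix\cdot\xi}\hat f(\xi)$ is orthogonal to all radial functions, which is the first claim. Part 2 is then immediate, and Part 1 follows by using a countable dense subset of $S(f)$. For Part 3, take the line to be $x_2=0$. The identity $\varphi_\lambda(\cdot,0)\equiv0$ gives $g_\lambda(\theta)+g_\lambda(-\theta)=0$ almost everywhere.
\end{proof}

\subsection{Characterization of Stationary Sets}

\begin{theorem}[Stationary Sets in $L^p$]\label{thm:main}
Let $1\le p\le2$ and $0\ne f\in L^p(\R^2)$. Then $S(f)=\Sigma\cup F$, where $\Sigma$ is empty or a Coxeter system and $F$ is discrete.
\end{theorem}

The theorem rests on the following two results, proved in Sections \ref{sec:algebraic} and \ref{sec:curves}.

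\begin{theorem}[Algebraicity]\label{thm:algebraic}
If $0\ne f\in L^2(\R^2)$ is real valued, then $Z_1(f)$ is algebraic.
\end{theorem}

\begin{theorem}[Algebraic Stationary Curves Are Lines]\label{thm:curves}
Let $P$ be a real polynomial of degree $d\ge2$ which is irreducible over $\C$ and whose real zero set contains an arc. If $f\in L^2(\R^2)$ and $S(f)$ contains the real zero set of $P$, then $f=0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:heat} and Young's inequality we may assume $p=2$. Suppose first that $f$ is real valued. By Theorem \ref{thm:algebraic}, $Z_1(f)$ has finitely many irreducible components. A component with infinitely many real points contains a real arc and is defined by a real polynomial, so it is a line by Theorem \ref{thm:curves}. Thus $S(f)$ is the union of finitely many lines and a discrete set. The same then holds for complex $f$, because $S(f)=S(\Re f)\cap S(\Im f)$.

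By Lemma \ref{lem:spectral}, the reflection in any of the lines preserves $S(f)$, and hence permutes the lines. No two of them are parallel, since two parallel lines would generate infinitely many. If there are at least two lines, then every reflection fixes the centroid of their intersection points, so they are concurrent. Invariance under the reflections makes consecutive angles equal.
\end{proof}

\begin{corollary}\label{cor:consequences}
Let $E\subset\R^2$ be a set which does not lie in the union of a Coxeter system and a discrete set; for instance, a $C^1$ arc which is not a segment.
\begin{enumerate}
\item For $1\le p\le2$, every $f\in L^p(\R^2)$ is determined by its means over circles centered on $E$.
\item For $2\le q<\infty$, the functions in $C_c(\R^2)$ which are radial about a point of $E$ span a dense subspace of $L^q(\R^2)$.
\item For almost every $\lambda>0$, no nonzero Herglotz wave with wave number $\lambda$ vanishes on $E$.
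\end{enumerate}
\end{corollary}

\begin{proof}
Part 1 is immediate from Theorem \ref{thm:main}, and Part 2 follows by duality. For Part 3, let $\{x_j\}$ be dense in $E$ and put $h_j(\theta)=e^{-i\lambda x_j\cdot e_\theta}$. The positive operator $A_\lambda=\sum_j2^{-j}\langle\cdot,h_j\rangle h_j$ is norm continuous in $\lambda$, and its kernel consists of the densities of the waves vanishing on $E$. The projection $\Pi_\lambda$ onto this kernel is the strong limit of $e^{-nA_\lambda}$, so it is strongly measurable in $\lambda$. Suppose that $\Pi_\lambda\ne0$ on a set of positive measure. Then there is a fixed $h$ with $\Pi_\lambda h\ne0$ on a bounded set $\Lambda$ of positive measure. The formula $\hat f(\lambda e_\theta)=1_\Lambda(\lambda)(\Pi_\lambda h)(\theta)$ defines a nonzero $f\in L^2$ with $E\subset S(f)$, a contradiction.
\end{proof}

\subsection{Sharpness}

The first example is built from the classical separated solutions of the Helmholtz equation in parabolic coordinates.

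\begin{example}[A Stationary Parabola for $p>2$]\label{ex:parabola}
For $1\le\lambda\le2$, let $2\lambda a(\lambda)$ be the lowest Dirichlet eigenvalue of $-\partial_\eta^2-\lambda^2\eta^2$ on $[-1,1]$. Its eigenfunction is even. Put
\[
g_\lambda(\theta)=|\sin\theta|^{-1/2}\,|\tan(\theta/2)|^{ia(\lambda)},\qquad \hat f(\lambda e_\theta)=1_{[1,2]}(\lambda)\,g_\lambda(\theta).
\]
Then $\hat f\in L^q$ for all $1\le q<2$, so $f\in L^p$ for all $p>2$ by the Hausdorff--Young inequality. Define $\varphi_\lambda$ by \eqref{eq:herglotz} and use the coordinates $x=(\frac12(s^2-\eta^2),s\eta)$. Direct computation gives
\[
(\partial_\eta^2+\lambda^2\eta^2)e^{i\lambda x\cdot e_\theta}=-i\lambda(2\sin\theta\,\partial_\theta+\cos\theta)e^{i\lambda x\cdot e_\theta},
\qquad (2\sin\theta\,\partial_\theta+\cos\theta)g_\lambda=2ia(\lambda)g_\lambda .
\]
We integrate by parts on $(0,\pi)$ and $(\pi,2\pi)$, where the boundary terms vanish, and obtain $(-\partial_\eta^2-\lambda^2\eta^2)\varphi_\lambda=2\lambda a(\lambda)\varphi_\lambda$. Since $\varphi_\lambda$ is even in $\eta$, for each $s$ it is a multiple of the eigenfunction, and so it vanishes at $\eta=1$. The mean of $f$ over the circle of radius $r$ about $x$ is $(2\pi)^{-2}\int_1^2J_0(\lambda r)\varphi_\lambda(x)\lambda\,d\lambda$. Hence $S(f)$ contains the parabola $2x_1=x_2^2-1$.
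\end{example}

\begin{example}[Infinitely Many Isolated Points]\label{ex:discrete}
Take nonzero functions $h_0\in C_c^\infty(-\frac14,\frac14)$ and $\chi\in C_c^\infty(1,2)$. Put $h(\xi)=h_0(\xi-\frac14)-h_0(\xi+\frac14)$ and $\hat f(\xi)=\chi(|\xi|)\,|\xi_2|\,h(\xi_1)$. Then $f$ is a Schwartz function, and
\[
\varphi_\lambda(t,0)=4i\chi(\lambda)\sin(t/4)\int e^{it\xi}h_0(\xi)\,d\xi .
\]
So $S(f)$ meets the $x_1$-axis in an infinite proper subset. It is therefore not the union of finitely many lines and a finite set.
\end{example}

\begin{question}\label{q:discrete}
Which discrete sets $F$ can occur in Theorem \ref{thm:main}?
\end{question}

\section{Algebraicity of Stationary Curves}\label{sec:algebraic}

\subsection{Zeros on Lines Through the Origin}

Fix $\chi\in C_c^\infty(0,\infty)$ and let $\psi(s)=\int e^{i\lambda s}\chi(\lambda)\,d\lambda$. Constants in this section may depend on $\chi$. For every $n$ we have $|\psi(s)|\le C_n(1+|s|)^{-n}$ on $\HH$. For $\theta\in\R$ and $\sigma\in\HH\setminus\{0\}$, define
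\[
k_{\theta,\sigma}(y):=\psi\big(e_\theta\cdot y+\sigma|y|^2\big).
\]
If $a=\Re\sigma\ne0$, the pushforward of Lebesgue measure under $y\mapsto e_\theta\cdot y+a|y|^2$ has density at most $\pi/|a|$. We also have $|k_{\theta,\sigma}(y)|\lesssim(1+|y|^2\Im\sigma)^{-1}$. Together these give
\begin{equation}\label{eq:knorm}
\|k_{\theta,\sigma}\|_2^2\lesssim|\sigma|^{-1}.
\end{equation}
For $f\in L^2(\R^2)$ we set
\[
G_f(\theta,\sigma):=\int f\,k_{\theta,\sigma}\,dy,\qquad F_f(\theta):=\int\chi(\lambda)\hat f(-\lambda e_\theta)\,d\lambda .
\]
Then $\|F_f\|_{L^2(0,2\pi)}\lesssim\|f\|_2$. If $f\in C_c^\infty$, then $F_f$ is continuous and $G_f(\theta,\sigma)\to F_f(\theta)$ uniformly as $\sigma\to0$. The link with stationary sets is the implication
\begin{equation}\label{eq:Gzero}
-\frac{e_\theta}{2\sigma}\in Z(f)\quad\Longrightarrow\quad G_f(\theta,\sigma)=0 .
\end{equation}
Indeed, let $x=-e_\theta/(2\sigma)$. If $\sigma$ is real, then $k_{\theta,\sigma}$ is radial about $x$. If $\Im\sigma>0$, then for each $\lambda>0$ the integral $\int f(y)e^{i\lambda(e_\theta\cdot y+\sigma|y|^2)}dy$ is a multiple of $H_f(x,-i\lambda\sigma)$.

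The following is the key estimate. It assumes no modulus of continuity for $\sigma$.

\begin{proposition}[Continuous Families of Distant Zeros]\label{prop:key}
Let $f\in L^2(\R^2)$, let $J$ be a compact interval of length $1$, and let $\eta>0$. There is $\varepsilon>0$ with the following property. If $\sigma:J\to\HH$ is continuous, $|\sigma|\le\varepsilon$, and $G_f(\theta,\sigma(\theta))=0$ whenever $\sigma(\theta)\ne0$, then
\[
\int_{\{\sigma\ne0\}}|F_f(\theta)|\,d\theta\le\eta .
\]
\end{proposition}

We first deduce the theorem from the proposition. The last step is a version of the growth principle of Sibony and Wong \cite{SW}.

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
Write $Z_1=Z_1(f)$. After a translation we may assume $0\notin Z(f)$. Choose $\chi$ so that $F_f\ne0$ in $L^2$.

\smallskip
\noindent\textbf{First step: paths of zeros.} The map $(\theta,\sigma)\mapsto-e_\theta/(2\sigma)$ is locally biholomorphic on $\C\times(\C\setminus\{0\})$. The preimage of $Z_1$ is thus an analytic curve. It has no component on which $\theta$ is constant, because $0\notin Z_1$. Let $Y$ be its part over real $\theta$. The coordinate $\sigma$ is bounded on $Y$, and $Y$ is invariant under $\sigma\mapsto\bar\sigma$.

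By the Weierstrass preparation theorem, near each of its points $(\theta_0,\sigma_0)$ the set $Y$ is the union of the graphs of finitely many continuous functions of $\theta$, pairwise distinct for $\theta\ne\theta_0$. More than one graph occurs only at isolated points. At each such point, fix a matching of the left half-graphs with the right half-graphs. Following the graphs according to these matchings decomposes $Y$ into maximal \emph{paths}, each the graph of a continuous function on an open interval. By the local description, a compact subset of $Y$ meets only finitely many paths. Also, $\sigma\to0$ at each finite endpoint of the interval of a path, since otherwise the path would accumulate at a point of $Y$ and could be prolonged.

\smallskip
\noindent\textbf{Second step: finitely many zeros on many lines.} Let $J$ be a compact interval of length $1$. Let $J_\infty$ be the set of $\theta\in J$ for which $\C e_\theta\cap Z_1$ is infinite. Given $\eta>0$, take $\varepsilon$ from Proposition \ref{prop:key}. Call a path \emph{small} if $|\sigma|<\varepsilon$ on its part over $J$. Only finitely many paths are not small. Hence $J_\infty$ lies in the union $O$ of the intervals of the small paths.

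A compact subset of $O\cap J$ is covered by finitely many of these intervals, and a minimal such cover splits into two families of pairwise disjoint intervals. For each family, define a function on $J$ by $\Re\sigma+i|\Im\sigma|$ along the corresponding paths and by $0$ elsewhere. This function is continuous, and by \eqref{eq:Gzero} it satisfies the hypotheses of Proposition \ref{prop:key}. It follows that $\int_{O\cap J}|F_f|\le2\eta$. As $\eta$ is arbitrary, $F_f=0$ almost everywhere on $J_\infty$. Since $F_f\ne0$, the set $\C e_\theta\cap Z_1$ is finite for a set of $\theta$ of positive measure.

\smallskip
\noindent\textbf{Third step: growth.} Let $\Psi$ be an entire function with zero set $Z_1$ and $\Psi(0)=1$. The function
\[
U(x):=\frac1{2\pi}\int_0^{2\pi}\log|\Psi(e^{i\phi}x)|\,d\phi
\]
is plurisubharmonic on $\C^2$. By Jensen's formula and the second step, there are a number $n$ and a compact set $A$ of positive measure such that $U(re_\theta)\le n\log(2+|r|)$ for all $\theta\in A$ and $r\in\C$.

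We claim that the polynomial hull of $K=\{re_\theta\mid|r|\le1,\ \theta\in A\}$ contains a ball about $0$. Let $Q$ be a polynomial with $|Q|\le1$ on $K$. By Cauchy's inequalities, its homogeneous parts satisfy $|Q_k(e_\theta)|\le1$ on $A$. By the Remez inequality for trigonometric polynomials (see \cite{Naz}), $|Q_k(e_\theta)|\le C^k$ for all real $\theta$, with $C$ depending only on $A$. This bounds the coefficients of $Q_k$ in the variables $x_1\pm ix_2$. Hence $|Q|\le2$ on a ball $\{|x|\le c\}\subset\C^2$ which does not depend on $Q$. Applying this to the powers of $Q$ proves the claim.

A plurisubharmonic function on $\C^2$ has the same supremum on a compact set as on its polynomial hull \cite[Theorem 4.3.4]{H2}. Applying this to the dilates of $K$ gives $U(x)\le n\log(2+|x|/c)$ on $\C^2$. The means of $\log|\Psi|$ over spheres of radius $R$ are therefore $O(\log R)$. By Jensen's formula, the area of $Z_1\cap\{|x|\le R\}$ is $O(R^2)$. An analytic curve with this area growth is algebraic, by Stoll's theorem \cite{Stoll}.
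\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

We use the Kolmogorov--Seliverstov--Plessner method, as in Carleson's work on the Schr\"odinger equation \cite{Car}. It requires a bound for the inner products of the functions $k_{\theta,\sigma}$, and a measure against which that bound is integrable.

\begin{lemma}\label{lem:kernel}
Let $\sigma,\sigma'\in\HH\setminus\{0\}$ have modulus at most $\frac1{16}$, and let $\ell=|\theta-\theta'|\le1$. Then
\[
|\langle k_{\theta,\sigma},k_{\theta',\sigma'}\rangle|\lesssim\frac{D}{(D+\ell^2)^{3/2}},\qquad\text{where } D=|\sigma-\overline{\sigma'}|+|\sigma|^2+|\sigma'|^2 .
\]
\end{lemma}

When $\sigma$ is a function of $\theta$, this bound can be of size $1/\ell$ on many scales, so Lebesgue measure in $\theta$ is not suitable. The next lemma moves its mass a short distance along the curve. Mass is removed at each scale in proportion to the oscillation of the curve at that scale, and is spread over the values which the curve takes there.

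\begin{lemma}\label{lem:measure}
Let $J$ be a compact interval of length $1$ and let $\gamma:J\to\HH$ be continuous. Suppose that $|\gamma|\le M$ and that $\Im\gamma>0$ on $E=\{\gamma\ne0\}$. Put
\[
D(t,t')=|\gamma(t)-\overline{\gamma(t')}|,\qquad \mathcal K(t,t')=\frac{D(t,t')}{(D(t,t')+|t-t'|^2)^{3/2}} .
\]
There is a measure $\mu$ on $E\times E$ with the following properties:
\begin{enumerate}
\item its first marginal is Lebesgue measure on $E$;
\item $\mu\{(\theta,t)\mid|\theta-t|>r\}\le2M/r^2$ for all $r>0$;
\item its second marginal $\nu$ satisfies $\iint\mathcal K\,d\nu\,d\nu\le C$, for an absolute constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\varepsilon\le\frac1{16}$ and apply Lemma \ref{lem:measure} to $\gamma=\sigma+i|\sigma|^2$, with $M=2\varepsilon$. Since $\sigma(t)-\overline{\sigma(t')}\in\HH$, the quantities called $D$ in the two lemmas are comparable. For any measurable $c$ with $|c|\le1$, the lemmas therefore give $\|\int c(t)k_{t,\sigma(t)}\,d\nu(t)\|_2\lesssim1$. By duality,
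\begin{equation}\label{eq:trace}
\int|G_h(t,\sigma(t))|\,d\nu(t)\lesssim\|h\|_2\qquad\text{for all }h\in L^2(\R^2).
\end{equation}
Let $f_0\in C_c^\infty(\R^2)$. On the curve we have $G_{f_0}=G_{f_0-f}$. Hence
\[
\int_E|F_f|\le\int_E|F_{f-f_0}|+\int|F_{f_0}(\theta)-G_{f_0}(t,\sigma(t))|\,d\mu(\theta,t)+\int|G_{f_0-f}(t,\sigma(t))|\,d\nu(t).
\]
The first and third terms are $\lesssim\|f-f_0\|_2$, by \eqref{eq:trace}. We fix $f_0$ so that their sum is at most $\eta/2$. The second term tends to $0$ with $\varepsilon$, uniformly in the curve. This follows from Property 2 of $\mu$, the continuity of $F_{f_0}$, and the uniform convergence $G_{f_0}(\cdot,\sigma)\to F_{f_0}$.
\end{proof}

\subsubsection*{Proof of Lemma \ref{lem:kernel}}

Put $\delta=\sigma-\overline{\sigma'}$, $\kappa=\sigma+\overline{\sigma'}$ and $L=|\delta|+\ell^2$. By the parallelogram law, $D\approx|\delta|+|\kappa|^2$.

Suppose first that $L\le4|\kappa|^2$. Then $|\delta|\le|\kappa|/2$, so $|\sigma|$ and $|\sigma'|$ are at least $|\kappa|/4$. Also $D\approx D+\ell^2\approx|\kappa|^2$. The claim follows from \eqref{eq:knorm} and the Cauchy--Schwarz inequality.

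Now let $L>4|\kappa|^2$, so that $L\approx D+\ell^2$. By dominated convergence we may assume that $\sigma$ and $\sigma'$ have positive imaginary parts. For $\Im b>0$ we have $\int_{\R^2}e^{i\xi\cdot y+ib|y|^2}dy=\frac{i\pi}{b}e^{-i|\xi|^2/4b}$. Insert the definition of $\psi$ in both factors of the inner product, and write the two frequencies as $\rho(1+\tau)$ and $\rho(1-\tau)$. This gives
\[
\langle k_{\theta,\sigma},k_{\theta',\sigma'}\rangle
=2\pi i\int_{-1}^1\frac{d\tau}{\delta+\tau\kappa}\int_0^\infty\chi(\rho(1+\tau))\,\overline{\chi(\rho(1-\tau))}\,\exp\Big(\frac{-i\rho\,Q}{\delta+\tau\kappa}\Big)\,d\rho,
\]
where $Q=\sin^2(\ell/2)+\tau^2\cos^2(\ell/2)\approx\ell^2+\tau^2$. The exponential has modulus at most $1$. With $A=|\delta+\tau\kappa|$, three integrations by parts bound the inner integral by $C(1+Q/A)^{-3}$. Moreover,
\[
A+\ell^2+\tau^2\ge L-\tfrac12|\kappa|^2+\tfrac12\tau^2\ge\tfrac12(L+\tau^2).
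\]
Therefore
\[
|\langle k_{\theta,\sigma},k_{\theta',\sigma'}\rangle|\lesssim\int_{-1}^1\frac{A^2\,d\tau}{(A+Q)^3}
\lesssim\int_\R\frac{|\delta|^2+\tau^2|\kappa|^2}{(L+\tau^2)^3}\,d\tau
\lesssim\frac{|\delta|+|\kappa|^2}{L^{3/2}},
\]
as claimed. \qed

\subsubsection*{Proof of Lemma \ref{lem:measure}}

For $\theta\in E$ and $\beta>0$, let
\[
d_\theta(\beta):=\Im\gamma(\theta)+\max\{|\gamma(t)-\gamma(\theta)|\mid t\in J,\ |t-\theta|\le\beta\}.
\]
This is nondecreasing in $\beta$ and lies between $\Im\gamma(\theta)>0$ and $3M$. So there is a unique $a(\theta)>0$ with $\int_{a(\theta)}^\infty d_\theta(\beta)\beta^{-3}d\beta=1$. By monotonicity,
\begin{equation}\label{eq:stop}
d_\theta(\beta)\le2\beta^2\quad\text{and}\quad\sum_{k\ge0}\frac{d_\theta(2^k\beta)}{(2^k\beta)^2}\le\frac83\qquad\text{for all }\beta\ge a(\theta).
\end{equation}
Consider the set
\[
W:=\{(\theta,\alpha,v)\mid\theta\in E,\ \alpha\ge a(\theta),\ 0\le v\le d_\theta(\alpha)\}
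\]
with the measure $dm=\alpha^{-3}\,d\theta\,d\alpha\,dv$. Its $\theta$-marginal is Lebesgue measure on $E$. To each point of $W$, assign the smallest $t\in J$ such that
\[
|t-\theta|\le\alpha\qquad\text{and}\qquad|\gamma(t)-\gamma(\theta)|=\max\{v-\Im\gamma(\theta),0\}.
\]
Such a $t$ exists by the intermediate value theorem, and it is a Borel function on $W$. We have $t\in E$ except possibly when $v=\Im\gamma(\theta)+|\gamma(\theta)|$, which is a null set. Let $\mu$ be the pushforward of $m$ under $(\theta,\alpha,v)\mapsto(\theta,t)$. Property 1 is clear. Property 2 holds because $m\{\alpha>r\}\le\int_r^\infty3M\alpha^{-3}d\alpha$.

To prove Property 3, fix $(\theta',\alpha',v')\in W$ with assigned point $t'$. By symmetry, and since $m(W)\le1$, it suffices to show that
\begin{equation}\label{eq:potential}
\int_{\{\alpha\ge\alpha'\}}\mathcal K(t,t')\,dm\lesssim1 .
\end{equation}
Put $v_0(\theta)=D(\theta,t')+\Im\gamma(\theta)$. We claim that
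\begin{equation}\label{eq:spread}
D(t,t')\ge\tfrac12|v-v_0(\theta)|\qquad\text{on }W.
\end{equation}
If $v\ge\Im\gamma(\theta)$, this follows from the triangle inequality. Otherwise $\gamma(t)=\gamma(\theta)$, and it follows from $D(\theta,t')\ge\Im\gamma(\theta)$. In the other direction, if $\beta\ge\alpha'$ and $|t-\theta'|\le\beta$, then the triangle inequality, \eqref{eq:stop} and \eqref{eq:spread} give
\begin{equation}\label{eq:upper}
D(t,t')\le2d_{\theta'}(\beta)\le4\beta^2,\qquad\text{and so}\qquad|v-v_0(\theta)|\le8\beta^2 .
\end{equation}

We next bound the measure of the set $\{|t-\theta'|\le\beta\}$ for $\beta\ge\alpha'$. On its part with $\alpha\le\beta$ we have $|\theta-\theta'|\le2\beta$, so this part has measure at most $4\beta$. On the rest we have $|\theta-\theta'|\le2\alpha$, and \eqref{eq:upper} restricts $v$. Hence
\begin{equation}\label{eq:frostman}
m\{|t-\theta'|\le\beta\}\le4\beta+\int_\beta^\infty4\alpha\cdot16\beta^2\,\frac{d\alpha}{\alpha^3}=68\beta .
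\end{equation}

Let $\beta=2^k\alpha'$ with $k\ge2$. On the shell $\beta/2<|t-\theta'|\le\beta$ we have $|t-t'|\ge\beta/4$, so $\mathcal K(t,t')\lesssim d_{\theta'}(\beta)/\beta^3$ by \eqref{eq:upper}. By \eqref{eq:frostman} and \eqref{eq:stop}, all the shells together contribute $O(1)$ to \eqref{eq:potential}.

It remains to treat the region where $|t-\theta'|\le2\alpha'$ and $\alpha\ge\alpha'$. There $|\theta-\theta'|\le3\alpha$ and $|v-v_0(\theta)|\le32\alpha'^2$. Also $\mathcal K\le D^{-1/2}\lesssim|v-v_0(\theta)|^{-1/2}$ by \eqref{eq:spread}. The integral in $v$ is thus $O(\alpha')$, and the region contributes at most a constant times
\[
\int_{\alpha'}^\infty\alpha\cdot\alpha'\,\frac{d\alpha}{\alpha^3}=1 .
\]
This proves \eqref{eq:potential}. \qed

\section{Rigidity for Algebraic Curves}\label{sec:curves}

In this section $P$ is a real polynomial of degree $d\ge2$, irreducible over $\C$, and $V\subset\C^2$ is its zero set. We write $P=P^0+P^1+\dots+P^d$, where $P^k$ is homogeneous of degree $d-k$.

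\subsection{Three Types of Curves}

The lines through the origin on which $P^0$ vanishes are the \emph{directions} of $V$. Consider a real direction of multiplicity $m$, and rotate coordinates so that it is the $x_1$-axis. Near the corresponding point at infinity, $V$ consists of $m$ distinct \emph{sheets} $x=(t,y(t))$. Each $y(t)=o(t)$ is a Puiseux series converging for large $|t|$. The set of sheets is invariant under continuation around $t=\infty$ and under conjugation of the coefficients. If all $m$ sheets are bounded, their limits have a real average $v$, and we call the line $x_2=v$ the \emph{mean asymptote} of the direction.

We also use the coordinates $z=x_1+ix_2$ and $w=x_1-ix_2$, and call $z$ and $w$ \emph{partners} if $(z,w)\in V$. Since $P$ is real, $V$ is invariant under $(z,w)\mapsto(\bar w,\bar z)$. A rotation multiplies $z$ and $w$ by constants of modulus one. On a sheet we have
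\begin{equation}\label{eq:modulus}
|z|^2-|w|^2=4\Im(t\bar y).
\end{equation}

We say that $V$ is
\begin{itemize}
\item \emph{contracting} if there are bounded domains $\Omega_1,\Omega_2\subset\C$, each bounded by a real analytic Jordan curve, such that every $z\in\partial\Omega_1$ has a partner $w\in\Omega_2$ and every $w\in\partial\Omega_2$ has a partner $z\in\Omega_1$;
\item \emph{thin} if, after a rotation, $P^0=cx_2^d$ and $P(t,\cdot)$ has at least two real roots for all large $t>0$;
\item \emph{centered} if all directions are real, all sheets are bounded, and the mean asymptotes have a common point.
\end{itemize}

\begin{lemma}\label{lem:types}
The curve $V$ is contracting, thin or centered.
\end{lemma}

Let $\Lambda(V)$ be the set of wave numbers of the nonzero Herglotz waves which vanish on $V$.

\begin{proposition}[Contracting Curves]\label{prop:contracting}
If $V$ is contracting, then $\Lambda(V)$ is countable.
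\end{proposition}

\begin{proposition}[Thin Curves]\label{prop:thin}
If $V$ is thin, $f\in L^2(\R^2)$ and $V\cap\R^2\subset S(f)$, then $f=0$.
\end{proposition}

\begin{proposition}[Centered Curves]\label{prop:centered}
If $V$ is centered, then $\Lambda(V)$ is countable.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Suppose that $f\ne0$. An entire function which vanishes on an arc of $V$ vanishes on $V$, because $V$ is irreducible. So Lemma \ref{lem:spectral} shows that $\Lambda(V)$ contains a set of positive measure. Each of the three alternatives in Lemma \ref{lem:types} now gives a contradiction.
\end{proof}

\subsubsection*{Proof of Lemma \ref{lem:types}}

We begin with two criteria. First, $V$ is contracting if, for some choice of origin, every large $z$ has a partner with $|w|<|z|$. Indeed, by the symmetry of $V$ we may then take $\Omega_1=\Omega_2$ to be a large disc.

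For the second criterion, suppose that all directions are real. Call $z$ \emph{good} if it shares a partner with some $z'$ such that $|z'|<|z|$. Call a ray from the origin \emph{good} if all large $z$ in some sector around it are good. We claim that $V$ is contracting if all rays are good. In that case all large $z$ are good; let $\Omega_1$ be a large disc about $0$. The projections $z,w:V\to\C$ are proper and open, and $z$ is a covering outside a smaller disc. As $V$ is connected, so is its part over $\Omega_1$. Hence the set $\Omega$ of partners of points of $\Omega_1$ is a bounded, connected, semialgebraic open set. Every $z\in\partial\Omega_1$ has a partner in $\Omega$, and by continuity of roots these partners can be chosen in a compact set $K\subset\Omega$. Adding to $\Omega$ the finitely many bounded components of its complement gives a simply connected domain. Using its Riemann map, we find in it an analytic Jordan domain $\Omega_2$ which contains $K$ and the added components. Then $\partial\Omega_2\subset\Omega$, and the claim follows.

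Good rays are supplied by the following observation.
\begin{itemize}
\item[$(*)$] Suppose that two sheets of the same direction satisfy $\tilde y(t)-y(t)=bt^\beta(1+o(1))$ in a sector around $\arg t=\vartheta$, and that $be^{i(\beta-1)\vartheta}\notin\R$. Then the ray $\arg z=\vartheta$ is good.
\end{itemize}
To see this, note that the derivatives of the sheets tend to $0$. Given a large $z$ near the ray, we can therefore solve $z=t+iy(t)$, and then $\tilde t-i\tilde y(\tilde t)=t-iy(t)$, with $t,\tilde t=z(1+o(1))$. The point $z'=\tilde t+i\tilde y(\tilde t)$ shares a partner with $z$, and
\[
z'-z=2(\tilde t-t)=2i\big(\tilde y(\tilde t)-y(t)\big)=2ibt^\beta(1+o(1))+o(|\tilde t-t|).
\]
Thus $z'/z=1+2ibz^{\beta-1}(1+o(1))$, where $\beta<1$. Exchanging the two sheets changes the sign of $b$. For one of the two orders we get $|z'|<|z|$, which proves $(*)$.

Now assume that $V$ is not contracting.

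\smallskip
\noindent\textbf{Case 1: some direction is not real.} Such a direction is spanned by a vector $(z_0,w_0)$ with $|z_0|\ne|w_0|$, and by symmetry we may assume $|w_0|<|z_0|$. On a branch of $V$ at the corresponding point at infinity, $z$ takes all large values and $w/z\to w_0/z_0$. The first criterion applies, so this case does not occur.

\smallskip
\noindent\textbf{Case 2: all directions are real and all sheets are bounded.} Suppose that $V$ is not centered. The mean asymptotes are pairwise nonparallel, so three of them bound a triangle. Place the origin inside it. There is $c>0$ such that, for each $z\in\C=\R^2$, one of the three outer unit normals $n$ satisfies $n\cdot z\ge c|z|$. Rotate so that $n=(0,1)$. Then $\Im z\ge c|z|$, and the limits $v_k$ of the corresponding sheets have average $v>0$. For large $z$, each of these sheets provides a partner of $z$, with $\Im(t\bar y)=\Im(z\bar v_k)+o(|z|)$. The average of these numbers is $v\Im z+o(|z|)>0$. By \eqref{eq:modulus}, the first criterion applies. This contradiction shows that $V$ is centered.

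\smallskip
\noindent\textbf{Case 3: all directions are real and some sheet is unbounded.} Write this sheet as $y=ct^\alpha(1+o(1))$, where $c\neq0$ and $\alpha\in(0,1)$ has denominator $r\ge2$. Continuation around infinity multiplies $c$ by every $r$-th root of unity. If $r\ge3$, these multiples are not collinear, and $(*)$ makes every ray good. Hence $\alpha=\frac12$. Applying $(*)$ to the leading coefficients $\pm c$ shows that every ray other than $\arg z=\arg c^2$ is good. The same holds with $\bar c$ in place of $c$, so $c^2$ is real. After a rotation by $\pi$ if necessary, $c$ is real, and the positive axis is the one ray which is not good.

If a sheet with leading term $\pm ct^{1/2}$ were not real for large $t>0$, we could apply $(*)$ to it and its conjugate, with $b$ purely imaginary and $\vartheta=0$. So there are at least two real sheets for large $t>0$.

It remains to show that $V$ has no other direction. Suppose that there is one, at an angle $\phi\notin\pi\mathbb Z$. If it has an unbounded sheet, the argument above shows that all rays off that direction are good, including the positive axis. If it has a bounded sheet, then each large $z$ near the positive axis has a partner $w=e^{-2i\phi}z+O(1)$, whose argument stays away from $0$ modulo $2\pi$. On the two sheets $y\sim\pm ct^{1/2}$, this $w$ has partners $z'$ which satisfy
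\[
|z'|^2-|w|^2=\pm4c\,|w|^{3/2}\big(\sin(\tfrac12\arg w)+o(1)\big),
\]
by \eqref{eq:modulus}. For one of the signs, $|z'|<|z|$. So the positive axis is good in this case as well, a contradiction. Therefore $V$ is thin. \qed

\subsection{Contracting Curves}

We use Vekua's representation of solutions of the Helmholtz equation by pairs of holomorphic functions \cite{Vek}. For harmonic functions, following chains of partners is a classical device \cite{FNS,HS}. For the corresponding nonlocal reflection of solutions of other elliptic equations, see \cite{Sav}.

\begin{proof}[Proof of Proposition \ref{prop:contracting}]
Let $z=\Phi_1(\zeta)$ and $w=\Phi_2(\eta)$ be Riemann maps of the unit disc onto $\Omega_1$ and $\Omega_2$. They extend holomorphically across the unit circle $\mathbb T$. By continuity of roots, there are $r<1$ and Borel maps $\eta_*,\zeta_*$ from $\mathbb T$ to the closed disc of radius $r$ such that $(\zeta,\eta_*(\zeta))$ and $(\zeta_*(\eta),\eta)$ correspond to points of $V$.

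In these coordinates, the Helmholtz equation reads $\partial_\zeta\partial_\eta\varphi=\kappa\Phi_1'\Phi_2'\varphi$ with $\kappa=-\lambda^2/4$. For an entire solution this gives $\varphi=h+\kappa I\varphi$, where
\[
I\varphi=\int_0^\zeta\!\!\int_0^\eta\Phi_1'\Phi_2'\,\varphi,\qquad h=h_1(\zeta)+h_2(\eta),\quad h_1=\varphi(\cdot,0),\quad h_2=\varphi(0,\cdot)-\varphi(0,0).
\]
On the bidisc algebra we have $\|I^k\|\le C^k/(k!)^2$. Hence $\varphi=\sum_{k\ge0}\kappa^kI^kh$.

Let $X$ be the Hilbert space of all sums $h=h_1(\zeta)+h_2(\eta)$ with $h_1,h_2$ in the Hardy space $H^2$ and $h_2(0)=0$. The operator $I$ maps bounded subsets of $X$ to uniformly H\"older continuous families, so it is compact from $X$ to the bidisc algebra. For $\kappa\in\C$, define $T(\kappa):X\to L^2(\mathbb T)\oplus L^2(\mathbb T)$ by
\[
T(\kappa)h=\big(\varphi(\zeta,\eta_*(\zeta)),\ \varphi(\zeta_*(\eta),\eta)\big),\qquad\varphi=\sum_{k\ge0}\kappa^kI^kh .
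\]
This family is entire, and $T(\kappa)-T(0)$ is compact. If $\lambda\in\Lambda(V)$, then $T(-\lambda^2/4)$ is not injective.

The operator $T(0)h=(h_1+h_2\circ\eta_*,\ h_2+h_1\circ\zeta_*)$ is a compact perturbation of an isometry, so it has closed range. It is also injective. Indeed, if $T(0)h=0$, then
\[
\|h_1\|_\infty\le\max_{|\eta|\le r}|h_2|\le\|h_2\|_\infty\le\max_{|\zeta|\le r}|h_1|\le\|h_1\|_\infty .
\]
By the maximum principle $h_1$ and $h_2$ are constant, and then $h_2(0)=0$ gives $h=0$. So $T(0)$ has a bounded left inverse $B$. The entire family $BT(\kappa)$ consists of compact perturbations of the identity, and $BT(0)$ is the identity. By the analytic Fredholm theorem, it is invertible outside a discrete set.
\end{proof}

\subsection{Thin Curves}

This is the case which contains the parabola. The argument below uses square integrability in the same spirit as the result for closed curves in \cite{ABK}: mass cannot be trapped in a small region.

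\begin{proof}[Proof of Proposition \ref{prop:thin}]
Since $P^0=cx_2^d$, the real zeros of $P$ lie in a band $\mathcal B=\{|x_2|\le C\jp{x_1}^{1-1/d}\}$. We first show that some component $\Omega$ of $\R^2\setminus V$ lies in $\mathcal B$. Otherwise, the only components are $\Omega_+$ and $\Omega_-$, which contain the regions above and below $\mathcal B$. For large $t$, the real roots of $P(t,\cdot)$ are simple. They cut a right half-plane into channels $C_0,\dots,C_n$, ordered from top to bottom, with $n\ge2$. The sign of $P$ alternates, so the channels belong alternately to $\Omega_+$ and $\Omega_-\neq\Omega_+$. As $C_n\subset\Omega_-$, we have $n\ge3$. Join $C_0$ to $C_2$ by a path in $\Omega_+$, and $C_1$ to $C_3$ by a path in $\Omega_-$. Prolong both paths along the channels to a vertical line far to the right. We obtain disjoint paths in a half-plane whose endpoints interlace on its boundary, which is impossible.

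Suppose that $f\ne0$. By Lemma \ref{lem:spectral} we may assume that $\hat f$ has compact support. Then $u(\cdot,t)=e^{it\Delta}f$ is real analytic, belongs to every Sobolev space $H^k$, and vanishes on $\partial\Omega\subset S(f)$. Hence $1_\Omega u\in H^1$, with gradient $1_\Omega\nabla u$, and
\[
\frac{d}{dt}\int_\Omega|u|^2=2\Re\int i\Delta u\,\overline{1_\Omega u}=-2\Re\Big(i\int_\Omega|\nabla u|^2\Big)=0 .
\]
On the other hand, $|u(x,t)|=(4\pi t)^{-1}|\hat f_t(x/2t)|$, where $f_t(y)=e^{i|y|^2/4t}f(y)$ tends to $f$ in $L^2$ as $t\to\infty$. Therefore
\[
\int_\Omega|u(x,t)|^2dx\le(2\pi)^{-2}\int_{\mathcal B/2t}|\hat f|^2+o(1)\longrightarrow0 .
\]
So $f=0$ on $\Omega$. By analyticity $f=0$, a contradiction.
\end{proof}

\subsection{Centered Curves}

Assume that $V$ is centered, and put the origin at a common point of the mean asymptotes. Write $P^0=\prod_j\ell_j^{m_j}$ with pairwise nonproportional real linear forms $\ell_j$, and set
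\[
N(x):=\prod_j\jp{\ell_j(x)}^{m_j},\qquad
\omega(x):=\sum_{m_j=1}\frac1{\jp{x}\jp{\ell_j(x)}}+\sum_{m_j\ge2}\frac1{\jp{\ell_j(x)}^2}.
\]
We need two lemmas, which are proved after the proposition.

\begin{lemma}\label{lem:symbol}
We have $P^1=0$. Moreover, on $\R^2$ we have $|P^k|\lesssim\omega N$ for $k\ge2$, and $\sum_\alpha|\partial^\alpha P|\gtrsim N$.
\end{lemma}

\begin{lemma}\label{lem:volterra}
If a Herglotz wave vanishes on $V$ and $m_j\ge2$, then its density vanishes in a neighborhood of the two angles $\theta$ with $\ell_j(e_\theta)=0$.
\end{lemma}

We also use two classical estimates. The first is Malgrange's division inequality \cite[Section 7.3]{H1}: for a polynomial $Q$ of degree at most $d$ and an entire function $q$ on $\C^2$,
\begin{equation}\label{eq:division}
|q(x)|\sum_\alpha|\partial^\alpha Q(x)|\le C_d\int_{\zeta\in\C^2,\,|\zeta|\le1}|(Qq)(x+\zeta)|\,d\zeta\qquad(x\in\C^2).
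\end{equation}
The second is the Stein--Tomas inequality \cite{Stein}: a Herglotz wave $u$ with wave number $1$ and density $g$ satisfies $\|u\|_{L^6(\R^2)}\lesssim\|g\|_2$.

\begin{proof}[Proof of Proposition \ref{prop:centered}]
Suppose that $\Lambda(V)$ is uncountable. For each $\lambda\in\Lambda(V)$, choose a wave $\varphi_\lambda$ vanishing on $V$ whose density $g_\lambda$ has norm $1$. By Lemma \ref{lem:volterra}, there is an uncountable subset $\Lambda$, contained in a compact subinterval of $(0,\infty)$, on which all the $g_\lambda$ vanish in one fixed neighborhood of the multiple directions. We rescale to wave number $1$:
\[
u_\lambda(x):=\varphi_\lambda(x/\lambda),\qquad P_\lambda(x):=\lambda^dP(x/\lambda)=P^0+\sum_{k\ge2}\lambda^kP^k .
\]
Since $P$ is irreducible, $u_\lambda=P_\lambda q_\lambda$ with $q_\lambda$ entire. By \eqref{eq:division}, $|q_\lambda(x)|\lesssim e^{|\Im x|}$. By the Paley--Wiener--Schwartz theorem, $\hat q_\lambda$ is supported in the closed unit disc.

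\smallskip
\noindent\textbf{First step: weighted bounds.} Let $u$ be a wave with wave number $1$ whose density $g$ vanishes in the fixed neighborhood. Then
\begin{equation}\label{eq:weighted}
\int_{\R^2}\omega|u|^2\lesssim\|g\|_2^2 .
\end{equation}
The terms of $\omega$ with $m_j=1$ belong to $L^{3/2}$, so for them this follows from the H\"older and Stein--Tomas inequalities. For a term with $m_j\ge2$, rotate so that $\ell_j$ is a multiple of $x_2$. Plancherel's theorem gives $\int|u|^2dx_1\lesssim\int|g|^2|\sin\theta|^{-1}d\theta\lesssim\|g\|_2^2$ for each $x_2$, and $\jp{x_2}^{-2}$ is integrable.

We apply \eqref{eq:weighted} to the waves $u_\lambda(\cdot+\zeta)$ with $|\zeta|\le1$. Together with \eqref{eq:division} and Lemma \ref{lem:symbol}, it yields
\begin{equation}\label{eq:qbound}
\int_{\R^2}\omega N^2|q_\lambda|^2\lesssim1\qquad\text{uniformly in }\lambda\in\Lambda .
\end{equation}

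\smallskip
\noindent\textbf{Second step: orthogonality.} Let $\lambda\ne\mu$ belong to $\Lambda$, and put $R=(P_\lambda-P_\mu)/(\lambda-\mu)$. This real polynomial satisfies $|R|\lesssim\omega N$, uniformly in $\lambda$ and $\mu$. So $Rq_\mu\in L^2(\omega^{-1}dx)$ by \eqref{eq:qbound}. For $1<\rho\le2$, the functions $u_\lambda(\rho\,\cdot)$ are bounded in $L^2(\omega\,dx)$. Thus the product $u_\lambda(\rho\,\cdot)\overline{Rq_\mu}$ is integrable. Its two factors have Fourier transforms supported in the circle of radius $\rho$ and in the unit disc. Its own Fourier transform therefore vanishes near $0$, and its integral is zero. As $\rho\downarrow1$, the functions $u_\lambda(\rho\,\cdot)$ converge to $u_\lambda$ pointwise, and hence weakly in $L^2(\omega\,dx)$. We conclude that $\int u_\lambda\overline{Rq_\mu}=0$. The same holds with $\lambda$ and $\mu$ exchanged, so
\begin{equation}\label{eq:orth}
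(\lambda-\mu)\int R^2q_\lambda\bar q_\mu=\int u_\lambda\,\overline{Rq_\mu}-\int Rq_\lambda\,\bar u_\mu=0 .
\end{equation}

\smallskip
\noindent\textbf{Third step: passing to the limit.} The uncountable set $\{(\lambda,g_\lambda)\mid\lambda\in\Lambda\}$ lies in a separable metric space, so one of its points is not isolated. Fix such a $\lambda$ and a sequence of $\mu\ne\lambda$ with $\mu\to\lambda$ and $g_\mu\to g_\lambda$. Then $R\to R_0:=\partial_\lambda P_\lambda$, and $q_\mu\to q_\lambda$ almost everywhere. Since $R^2\lesssim\omega N^2$, the bound \eqref{eq:qbound} shows that $Rq_\lambda\to R_0q_\lambda$ in $L^2$ and that $Rq_\mu\to R_0q_\lambda$ weakly in $L^2$. Now \eqref{eq:orth} gives $\|R_0q_\lambda\|_2=0$. Hence $R_0=0$, that is, $P=P^0$. But a homogeneous polynomial of degree $d\ge2$ in two variables is reducible.
\end{proof}

\subsubsection*{Proof of Lemma \ref{lem:symbol}}

Fix a direction of multiplicity $m$ and rotate it to the $x_1$-axis. Let $d_1\ge d-m$ be the degree of $P$ in $x_1$, and let $Q(x_2)$ be the coefficient of $x_1^{d_1}$. Since $t^{-d_1}P(t,\cdot)\to Q$ as $t\to\infty$, Hurwitz's theorem shows that the limits of the $m$ bounded sheets are roots of $Q$, counted with multiplicity. But $\deg Q\le d-d_1\le m$. Thus $d_1=d-m$ and $\deg Q=m$, and by the choice of origin the roots of $Q$ sum to zero. It follows that $x_2^m$ divides $P^1$. As this holds for every direction, $P^0$ divides $P^1$, and so $P^1=0$.

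In a narrow cone $|x_2|\le\epsilon|x_1|$, and for large $|x|$, we have $N\approx|x|^{d-m}\jp{x_2}^m$. Every monomial $x_1^ax_2^b$ of $P$ has $a\le d-m$ and satisfies
\begin{equation}\label{eq:monomial}
\frac{|x_1|^a\jp{x_2}^b}{N}\lesssim\Big(\frac{\jp{x_2}}{|x|}\Big)^{d-m-a}\jp{x_2}^{a+b-d}.
\end{equation}
If $a+b\le d-2$, the right side is $\lesssim\jp{x_2}^{-2}$. If in addition $m=1$, then $d-m-a\ge1$, and it is $\lesssim|x|^{-1}\jp{x_2}^{-1}$. This gives the upper bound in the cone. For the lower bound, note that $|x_1|^{d-m}\sum_k|Q^{(k)}(x_2)|\approx N$. By \eqref{eq:monomial}, the monomials with $a<d-m$ and their $x_2$-derivatives are $O(N\jp{x_2}/|x|)$. So $\sum_k|\partial_2^kP|\gtrsim N$ when $\epsilon$ is small and $|x|$ is large.

Outside these cones and for large $|x|$, we have $|P|\approx|x|^d\approx N$ and $\omega\approx|x|^{-2}$, so both bounds hold. They also hold on bounded sets, because some derivative of $P$ is a nonzero constant. \qed

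\subsubsection*{Proof of Lemma \ref{lem:volterra}}

After a rotation and a dilation, the direction is the $x_1$-axis and the wave number is $1$. For $0<\theta<\pi$, put $\xi=\cos\theta$ and
\[
h(\xi)=\begin{pmatrix}(g(\theta)+g(-\theta))/\sin\theta\\ i\,(g(\theta)-g(-\theta))\end{pmatrix},\qquad
b(\xi,y)=\Big(\cos\big(y\sqrt{1-\xi^2}\big),\ \frac{\sin(y\sqrt{1-\xi^2})}{\sqrt{1-\xi^2}}\Big).
\]
Then $h\in L^1(-1,1)$, the row vector $b$ is entire, and the wave equals $\int_{-1}^1e^{ix_1\xi}\,b(\xi,x_2)h(\xi)\,d\xi$.

Let $M(\xi,y_1,y_2)$ be the matrix with rows $b(\xi,y_1)$ and $(b(\xi,y_2)-b(\xi,y_1))/(y_2-y_1)$. It is entire, and its determinant is $1$ at $\xi=-1$. Let $y_1(t)$ and $y_2(t)$ be two distinct sheets, and take $t=i\tau$ with $\tau>0$ large. Since the sheets are bounded, for some integer $n\ge1$ there is an expansion
\[
M(\xi,y_1(i\tau),y_2(i\tau))=\sum_{k\ge0}M_k(\xi)\,\tau^{-k/n},\qquad\max_{[-1,1]}\|M_k\|\le C^{k+1},\qquad\det M_0(-1)=1 .
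\]
The wave vanishes on both sheets, so $\sum_k\tau^{-k/n}\int_{-1}^1e^{-\tau\xi}M_kh\,d\xi=0$ for all large $\tau$. By uniqueness for the Laplace transform,
\[
M_0(\xi)h(\xi)=-\sum_{k\ge1}\int_{-1}^\xi\frac{(\xi-s)^{k/n-1}}{\Gamma(k/n)}\,M_k(s)h(s)\,ds\qquad\text{for almost every }\xi\in(-1,1).
\]
On $L^1(-1,-1+\delta)$, the operator on the right has norm $O(\delta^{1/n})$, while $M_0$ has a bounded inverse. So $h=0$ near $\xi=-1$, which means that $g=0$ near $\theta=\pi$. Reversing the $x_1$-axis gives the same conclusion near $\theta=0$. \qed

\section{Discussion}\label{sec:discussion}

We have shown that the curves on which all circular means of a nonzero square integrable function vanish are always lines of odd symmetry, and that $2$ is the largest exponent for which this is true. Table \ref{tab:summary} places the result among the earlier ones.

Two problems remain open here. We have not described the possible discrete parts (Question \ref{q:discrete}). Our results also concern only the plane. In higher dimensions, Agranovsky and Quinto conjecture that stationary hypersurfaces of compactly supported functions are cones on which a harmonic polynomial vanishes \cite{AQ}. The arguments of Section \ref{sec:curves} depend on the coordinates $z,w$ and on the factorization of $P^0$ into linear forms, and they do not address that conjecture.

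\begin{table}[ht]
\centering
\caption{Stationary sets of nonzero functions in the plane.}
\label{tab:summary}
\smallskip
\begin{tabular}{lll}
\toprule
Class of functions & Stationary set & Reference\\
\midrule
$C_c$ & in a Coxeter system, up to a finite set & \cite{AQ}\\
Schwartz & the exceptional set can be infinite & Example \ref{ex:discrete}\\
$L^p$, $1\le p\le2$ & in a Coxeter system, up to a discrete set & Theorem \ref{thm:main}\\
$L^p$, $2<p\le4$ & can contain a parabola, but no Jordan curve & Example \ref{ex:parabola}, \cite{ABK}\\
$L^p$, $p>4$ & can contain a circle & \cite{ABK}\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
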